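\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\M}{\mathsf M}
\newcommand{\N}{\mathsf N}

\title{The Optimal-Mixing Threshold of the Hard-Core Model on Forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We prove that Glauber dynamics for the hard-core model mixes in
$\Theta(n\log n)$ steps on every $n$-vertex forest whenever the activity is
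below
\[
 \lambda_*=\frac{500+225\sqrt5}{64}=15.673\ldots.
\]
No bound on the degrees is assumed. The constant is sharp: at $\lambda_*$ the
relaxation time of trees is no longer $O(n)$, and above $\lambda_*$ some
bounded-degree trees need $n^{1+\Omega(1)}$ steps. This determines the threshold
asked for by Chen, Yang, Yin, and Zhang, previously located between $e^2$ and
$28.15$. For unbounded degrees, the $O(n\log n)$ bound is new even for uniformly
random independent sets. The proof starts from Levit's weighted bound on the
response operator of a rooted forest. A new weight extends that bound to
$\lambda_*$, and a nonlinear form of it factorizes relative entropy over stars.
Censoring then gives the mixing time, although the modified log-Sobolev
inequality fails.
\end{abstract}
\noindent\textbf{2020 Mathematics Subject Classification.} Primary 60J10;
Secondary 05C05, 05C69, 82C20.

\smallskip
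\noindent\textbf{Keywords.} Hard-core model; forest; Glauber dynamics; mixing
time; entropy factorization; censoring.

\section{Introduction and main results}
Let $F$ be a forest with $n$ vertices. The \emph{hard-core law} $\mu$ at
activity $\lambda>0$ gives each independent set $I$ probability proportional to
$\lambda^{|I|}$. To \emph{update} a vertex, remove it from $I$ and then, if none
of its neighbors is occupied, insert it with probability $\lambda/(1+\lambda)$.
One step of \emph{Glauber dynamics} updates a uniformly chosen vertex. The
transition matrix is an average of orthogonal projections, so its eigenvalues
are nonnegative. Write $\trel$ for the inverse spectral gap. Write
$\tmix(\varepsilon)$ for the number of steps after which every initial state is
within total variation distance $\varepsilon$ of $\mu$, and put
$\tmix=\tmix(1/4)$. Set
\begin{equation}\label{eq:star}
 r_*=\frac{1+\sqrt5}{4},\qquad q_*=\frac{r_*}{1+r_*}=\frac1{\sqrt5},\qquad
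 \lambda_*=r_*(1+r_*)^5=\frac{500+225\sqrt5}{64}.
\end{equation}
Thus $\lambda_*$ is the Kesten--Stigum point \cite{KS} of the tree with five
children per vertex, where $5q_*^2=1$.

\begin{theorem}[Optimal mixing on every forest]\label{thm:fast}
For each $0<\lambda<\lambda_*$ there is a constant $C=C(\lambda)$ such that
every forest with $n\ge2$ vertices satisfies
\[
 \trel\le Cn,\qquad \tfrac12n\log n-Cn\le\tmix\le Cn\log n.
\]
Moreover, $\tmix(\varepsilon)\le Cn\log(n/\varepsilon)$ for $0<\varepsilon<1$.
\end{theorem}

Efthymiou, Hayes, \v Stefankovi\v c, and Vigoda \cite{EHSV} proved $\trel=O(n)$
on all trees for $\lambda\le1.3$. Chen, Yang, Yin, and Zhang \cite{CYYZ} reached
$\lambda<e^2$. They posed the problem of finding the critical activity, and they
recorded the conjecture that $\tmix=O(n\log n)$ on all trees for $\lambda<e-1$.
Both papers obtain that mixing time only for bounded degrees. For arbitrary
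trees their spectral gaps give $\tmix=O(n^2)$. Theorem~\ref{thm:fast} proves the
conjecture, and the next theorem shows that its range cannot be enlarged.

\begin{theorem}[Sharpness of the threshold]\label{thm:slow}
If $\lambda>\lambda_*$, there are $\beta>0$ and arbitrarily large trees, with
maximum degree bounded in terms of $\lambda$, for which $\trel$ and $\tmix$ are
at least $n^{1+\beta}$. If $\lambda=\lambda_*$, then $\trel/n$ is unbounded over
trees and $\tmix/(n\log n)$ is unbounded over forests.
\end{theorem}

Hence each of the bounds $\trel=O(n)$ and $\tmix=O(n\log n)$ holds uniformly
over forests if and only if $\lambda<\lambda_*$.

\subsection{The entropy inequality behind the mixing theorem}
The usual routes to $O(n\log n)$ mixing are closed here. Z.~Chen observed that
single-site tensorization of entropy and the modified log-Sobolev inequality
both fail on stars with degree-free constants; see \cite[Remark~1.4]{EHSV}. That
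remark also withdraws an earlier claim of optimal mixing on all trees for
$\lambda\le0.44$. We therefore use whole stars as blocks. Root each component,
and let $L_j$ consist of the vertices whose depth is $j$ modulo $3$. Every
component of $F-L_j$ is a star or a single vertex.

\begin{theorem}[Factorization over stars]\label{thm:factor}
For each $0<\lambda<\lambda_*$ there is $\Gamma=\Gamma(\lambda)$ such that, for
every rooted forest and every law $\nu$ on its independent sets,
\[
 \KL(\nu\|\mu)\le\Gamma\sum_{j=0}^2
 \E_\nu\KL\bigl(\nu(\,\cdot\mid I\cap L_j)\,\big\|\,
                \mu(\,\cdot\mid I\cap L_j)\bigr).
\]
\end{theorem}

\paragraph{Proof architecture.}
Section~\ref{sec:response} shows that the response operator contracts a weighted
norm for all $\lambda<\lambda_*$. Section~\ref{sec:entropy} deduces
Theorem~\ref{thm:factor}. Section~\ref{sec:mixing} treats the dynamics on one
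star and proves Theorem~\ref{thm:fast}. Section~\ref{sec:slow} constructs the
trees of Theorem~\ref{thm:slow}.

\subsection{Relation to earlier methods}
The starting idea is due to Levit \cite[Section~3]{Levit}. To study the
coefficients of independence polynomials, he writes linear statistics as sums of
parent-to-child martingale increments. Their coefficients are given by the
resolvent of a response operator. He bounds this operator in weighted $\ell^p$
norms, uniformly in the degrees, for activities at most one. Fang, Lu, Nevo,
Yao, and Zheng \cite[Section~4]{FLNYZ} had earlier controlled root responses up
to activity $12$ with the potential $\log(1+r)$. Our weight is a perturbation of
that potential. The new steps are the perturbation itself, the passage from the
linear response bound to relative entropy, and the star factorization.

Several other devices are borrowed. Lemma~\ref{lem:marginals} is a form of
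entropic independence \cite{AJKPV}. Lemma~\ref{lem:reveal} is the localization
scheme of Chen and Eldan \cite{CE} for the field dynamics of Chen, Feng, Yin,
and Zhang \cite{CFYZ}. The summation over levels in Lemma~\ref{lem:low} follows
Martinelli, Sinclair, and Weitz \cite{MSW04}. The link between
hypercontractivity and relative entropy goes back to Ahlswede and G\'acs
\cite{AG}. Peres and Winkler \cite{PW} introduced the use of censoring to
simulate block updates, and it has been combined with local-to-global methods
in \cite{CF,FY}. The lower bound in Theorem~\ref{thm:fast} is in the spirit of
\cite{DP,HS}.

\subsection{Earlier mixing bounds on trees}
Berger, Kenyon, Mossel, and Peres \cite{BKMP} proved polynomial mixing on
bounded-degree trees. Eppstein and Frishberg \cite{EF} removed the degree
restriction, with an exponent depending on $\lambda$. Martinelli, Sinclair, and
Weitz \cite{MSW07} obtained optimal mixing on complete regular trees at every
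activity. Restrepo, \v Stefankovi\v c, Vera, Vigoda, and Yang \cite{RSVVY} found
boundary conditions causing polynomial slowdown at large activity. The explicit
obstruction in \cite{CYYZ} requires $\lambda>28.15$. The bounded-degree mixing
results of \cite{EHSV,CYYZ} rest on the theorem of Chen, Liu, and Vigoda
\cite{CLV}, whose constant grows with the maximum degree. None of the results
in this subsection is used below.

\section{Root recursion and response estimates}\label{sec:response}
Root each component of $F$. Let $\ch(v)$ be the set of children of $v$, and let
$v^-$ be its parent. A quantity indexed by the parent of a root is zero. Let
$X_v$ indicate that $v$ is occupied, and put $\pi_v=\E_\mu X_v$.

Let $q_v$ be the probability that $v$ is occupied in the hard-core model on its
own descendant subtree. Put $r_v=q_v/(1-q_v)$ and $t_v=\log(1+r_v)$. The tree
recursion reads
\begin{equation}\label{eq:recursion}
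 r_v=\lambda\prod_{u\in\ch(v)}(1+r_u)^{-1},\qquad
 y_v:=\sum_{u\in\ch(v)}t_u=\log\frac{\lambda}{r_v}.
\end{equation}
List the vertices with each parent before its children. Given all earlier
indicators, $X_v$ has mean $q_v(1-X_{v^-})$. In particular,
$\pi_v=q_v(1-\pi_{v^-})$. For $\lambda\le16$ we have
\begin{equation}\label{eq:basic}
 q_v/17\le\pi_v\le q_v\le16/17,\qquad q_v\le t_v\le r_v.
\end{equation}
The response operator of \cite{Levit} and its transpose are
\[
 (\M x)_v=\sum_{u\in\ch(v)}q_ux_u,\qquad (\N x)_v=q_vx_{v^-}.
\]

\subsection{A weight that is exact for five children}
Define
\[
 a=\log\tfrac32,\qquad c=\log(1+r_*)+\tfrac12q_*-r_*,\qquad
 \kappa=\frac{c}{a-c}.
\]
Let $r_1$ be the positive solution of $\frac32r(1+r)^4=\lambda_*$, and put
$b=\log(1+r_1)$. Since $a=0.40546\ldots$ and $c=0.00737\ldots$, we have
$0<\kappa<1/50$. The left side of the equation for $r_1$ is $15.29\ldots$ at
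$6/7$ and $24$ at $1$. Hence $r_*<6/7<r_1<1$. Our weight is
\[
 h(t)=t+\kappa\min\{(t-a)_+,\,b-a\},\qquad\text{so that}\quad
 t\le h(t)\le2t\quad(t\ge0).
\]

\begin{lemma}[Critical weight inequality]\label{lem:weight}
Let $r>0$, $q=r/(1+r)$, and $t=\log(1+r)$. If $s_1,\ldots,s_d\ge0$ and
$\sum_is_i\le\log(\lambda_*/r)$, then $\sum_ih(s_i)\le h(t)/q^2$.
\end{lemma}
\begin{proof}
Put $y=\log(\lambda_*/r)$. If at most four of the $s_i$ exceed $a$, then
$\sum_i(h(s_i)-s_i)\le4\kappa(b-a)$. If at least five do, this sum is at most
$\kappa(y-5a)$. It therefore suffices to prove that the continuous function
\[
 G(r)=\frac{h(t)}{q^2}-y-\kappa\max\{4(b-a),\,y-5a\}
\]
is nonnegative. By the choice of $r_1$, the second entry attains the maximum
exactly when $r\le r_1$.

Let $\psi(r)=2r-q-2t$. This function is convex, with $\psi(0)=0$ and
$\psi(r_*)=-2c$. For a constant $\xi$, differentiation gives
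\[
 \frac{d}{dr}\left(\frac{t-\xi}{q^2}+\log r\right)
 =\frac{1+r}{r^3}\bigl(\psi(r)+2\xi\bigr).
\]
We also need the two values
\[
 \psi(1/2)=\tfrac23-2\log\tfrac32<-0.14,\qquad
 \psi(6/7)=\tfrac{114}{91}-2\log\tfrac{13}7>0.014.
\]

For $0<r<1/2$ we have $h(t)=t$, and $G'$ has the sign of $\psi(r)+\kappa rq$.
This expression is convex, vanishes at $0$, and is negative at $1/2$. Thus
$G'<0$.

For $1/2\le r\le r_1$, the identity $\kappa a=(1+\kappa)c$ gives
\[
 G(r)=(1+\kappa)\left(\frac{t-c}{q^2}-y+5c\right).
\]
Here $G'$ has the sign of $\psi(r)+2c$, which is convex, negative at $1/2$, and
zero at $r_*$. Thus $G$ decreases up to $r_*$ and increases afterward. At $r_*$
we have $q^{-2}=5$ and $y=5t$, so $G(r_*)=0$.

For $r>r_1$, the sign of $G'$ is that of $\psi(r)-2\kappa(b-a)$. Convexity gives
$\psi(r)\ge\psi(6/7)>0.014$, whereas
$2\kappa(b-a)<\frac1{25}\log\frac43<0.012$. Thus $G'>0$. The minimum of $G$ is
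therefore $G(r_*)=0$.
\end{proof}

\subsection{Contraction of the response operator}
Write $h_v=h(t_v)$, $H_v=\sum_{u\in\ch(v)}h_u$, and
$\|x\|^2=\sum_vh_vx_v^2/q_v^2$.

\begin{lemma}[Response contraction]\label{lem:contract}
Fix $\lambda<\lambda_*$. Put $\delta=\log(\lambda_*/\lambda)$ and
$\rho^2=\max\{1/2,\,20/(20+\delta)\}$. For every rooted forest at any activity
$\lambda'\le\lambda$,
\[
 \|\N x\|^2=\sum_vH_vx_v^2\le\rho^2\|x\|^2.
\]
\end{lemma}
\begin{proof}
The equality is obtained by grouping vertices by their parents. It remains to
show that $H_v\le\rho^2h_v/q_v^2$. By \eqref{eq:recursion},
$y_v+\delta\le\log(\lambda_*/r_v)$. Apply Lemma~\ref{lem:weight} to the numbers
$t_u$, $u\in\ch(v)$, together with the extra number $\delta$. This gives
$H_v+\delta\le h_v/q_v^2$, which suffices when $H_v\le20$.

If $H_v>20$, then $y_v\ge H_v/2>10$. Also
$h_v/q_v^2\ge1/r_v\ge e^{y_v}/16$. Consequently
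$H_vq_v^2/h_v\le32y_ve^{-y_v}<320e^{-10}<1/2$.
\end{proof}

\section{Uniform entropy factorization}\label{sec:entropy}
Fix a law $\nu$ on independent sets. All inequalities in this section are
continuous in $\nu$, so we may assume that it has full support. A
\emph{statistic} is a function of $I$ and possibly of independent auxiliary
randomness. For statistics $U$ and $W$, put
\[
 D(U)=\KL(\nu_U\|\mu_U),\qquad
 D(U\mid W)=D(U,W)-D(W)=\E_\nu\KL(\nu_{U\mid W}\|\mu_{U\mid W}).
\]
Write $D=D(I)$. A vertex set in these expressions stands for the configuration
on it. Besides the chain rule, convexity, and data processing, we use the
following standard facts.
\begin{enumerate}
\item[(E1)] $D(I\mid W,W')\le D(I\mid W)$, because $D(I\mid W)=D-D(W)$.
\item[(E2)] If $U$ and $W'$ are independent given $W$ under $\mu$, then
$D(U\mid W)\le D(U\mid W,W')$, by convexity.
\item[(E3)] $\E_\alpha g\le\KL(\alpha\|\alpha')+\log\E_{\alpha'}e^g$ for all
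laws $\alpha,\alpha'$ and all functions $g$.
\end{enumerate}
The function
\[
 \Psi(p,m)=p\log\frac pm-p+m=\sup_{s\in\mathbb R}\{ps-m(e^s-1)\}
\]
is nonnegative and jointly convex. Two Bernoulli laws with means $p$ and $m$
have relative entropy $\Psi(p,m)+\Psi(1-p,1-m)$.

\subsection{From responses to relative entropy}
The deviations of the marginals of $\nu$ satisfy an exact linear recursion,
however far $\nu$ is from $\mu$. This is why a quadratic norm bound can control
entropy.

\begin{lemma}[Entropy of the marginals]\label{lem:marginals}
Fix $\lambda<\lambda_*$ and put $K=2+2176(1-\rho)^{-2}$. For every forest at any
activity $\lambda'\le\lambda$, the marginals $p_v=\E_\nu X_v$ satisfy
\[
 \sum_v\Psi(p_v,\pi_v)\le KD.
\]
\end{lemma}
\begin{proof}
Put $m_v=q_v(1-p_{v^-})$. Apply the chain rule with parents before children,
and then Jensen's inequality to each term. This gives
\begin{equation}\label{eq:innov}
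 \sum_v\Psi(p_v,m_v)\le D.
\end{equation}
Let $e=p-m$ and $z=m-\pi$. Since $z_v=-q_v(p_{v^-}-\pi_{v^-})$, we have
$z=-\N(e+z)$. Lemma~\ref{lem:contract} yields
\begin{equation}\label{eq:resolvent}
 (1-\rho)^2\|z\|^2\le\|\N e\|^2=\sum_vH_ve_v^2\le2\sum_vy_ve_v^2.
\end{equation}

The factor $y_v$ is unbounded, but it is large only when $m_v$ is small.
Taylor's formula, with $e_v\le1$ and $m_v\le r_v$, gives
\[
 \Psi(p_v,m_v)=e_v^2\int_0^1\frac{1-s}{m_v+se_v}\,ds
 \ge\frac{e_v^2}2\int_0^{1/2}\frac{ds}{r_v+s}
 =\frac{e_v^2}2\log\left(1+\frac1{2r_v}\right).
\]
By Bernoulli's inequality, $y_v\le\log(1+16/r_v)\le32\log(1+1/(2r_v))$. Hence
$y_ve_v^2\le64\Psi(p_v,m_v)$. Combining \eqref{eq:basic}, \eqref{eq:innov}, and
\eqref{eq:resolvent}, we obtain
\begin{equation}\label{eq:zbound}
 \sum_v\frac{z_v^2}{\pi_v}\le17\|z\|^2\le\frac{17\cdot128}{(1-\rho)^2}\,D.
\end{equation}

Finally, fix $s$ and put $\tau=e^{s/2}-1$. The variational formula gives
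$p_vs\le2\Psi(p_v,m_v)+2m_v\tau$, and $e^s-1=2\tau+\tau^2$. Therefore
\[
 p_vs-\pi_v(e^s-1)\le2\Psi(p_v,m_v)+2z_v\tau-\pi_v\tau^2
 \le2\Psi(p_v,m_v)+\frac{z_v^2}{\pi_v}.
\]
Take the supremum over $s$, sum over $v$, and use \eqref{eq:innov} and
\eqref{eq:zbound}.
\end{proof}

Give the vertices independent exponential clocks of rate one. Let $Y_s$ be the
set of occupied vertices whose clocks have rung by time $s$. Under $\mu$, given
$Y_s=S$, the set $I\setminus S$ is hard-core at activity $\lambda e^{-s}$ on
$F-N[S]$, where $N[S]$ is the closed neighborhood of $S$.

\begin{lemma}[Lowering the activity]\label{lem:reveal}
For $\lambda<\lambda_*$ and $s\ge0$, we have $D\le e^{Ks}D(I\mid Y_s)$.
\end{lemma}
\begin{proof}
Let $P_s$ and $Q_s$ be the laws of $Y_s$ under $\nu$ and $\mu$, where $s>0$.
Thus
\[
 P_s(S)=(1-e^{-s})^{|S|}\sum_{J\supseteq S}\nu(J)e^{-s|J\setminus S|}.
\]
Under $\nu$, the process $Y$ is Markov. It adds $v\notin N[S]$ to $S$ at rate
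$\alpha_v=\nu(v\in I\mid Y_s=S)$, and
$P_s(S\cup\{v\})=(e^s-1)\alpha_vP_s(S)$. The same holds under $\mu$, with rates
$\alpha'_v$. Hence $\varphi=P_s/Q_s$ satisfies
$\varphi(S\cup\{v\})/\varphi(S)=\alpha_v/\alpha'_v$. The forward equations give
\[
 \frac{d}{ds}D(Y_s)=\sum_S\bigl(\dot P_s\log\varphi-\dot Q_s\varphi\bigr)(S)
 =\sum_SP_s(S)\sum_{v\notin N[S]}\Psi(\alpha_v,\alpha'_v).
\]
By Lemma~\ref{lem:marginals} on $F-N[S]$, the right side is at most
$KD(I\mid Y_s)$. Since $D(I\mid Y_s)=D-D(Y_s)$ and $D(Y_0)=0$, integration
proves the claim.
\end{proof}

\subsection{Factorization at low activity}
Norms with a subscript in this subsection are $L^p(\mu)$ norms.

\begin{lemma}[Hypercontractivity across two levels]\label{lem:hyper}
Consider a tree with root $v$ at activity $\lambda\le1/32$. Let $Z$ be the
configuration on the grandchildren of $v$. Every function $g$ satisfies
$\|\E_\mu[g(X_v)\mid Z]\|_8\le\|g(X_v)\|_2$.
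\end{lemma}
\begin{proof}
Let $w=\E_\mu[X_v\mid Z]$, and let $A$ count the children of $v$ that have no
occupied child. Then $w\le w/(1-w)=\lambda(1+\lambda)^{-A}$. Given $X_v$, the
children are counted in $A$ independently. A child $u$ is counted with
probability at least $\prod_{u'\in\ch(u)}(1-q_{u'})=r_u/\lambda$. Since
$1-(1+\lambda)^{-8}\ge8\lambda/(1+8\lambda)\ge4\lambda$,
\[
 \E_\mu(1+\lambda)^{-8A}\le\prod_{u\in\ch(v)}(1-4r_u)
 \le\prod_{u\in\ch(v)}(1+r_u)^{-4}=(r_v/\lambda)^4.
\]
Thus $\|w\|_8\le\sqrt{\lambda r_v}$. Also $q_v\le\sqrt{\lambda r_v}$. As
$28\lambda(1+\lambda)^2<1$, it follows that
\begin{equation}\label{eq:posterior}
 7\|w-q_v\|_8^2\le28\lambda r_v\le\frac{r_v}{(1+r_v)^2}=q_v(1-q_v).
\end{equation}

For a constant $\alpha$ and a centered variable $\xi$, one has
$\|\alpha+\xi\|_8^2\le\alpha^2+7\|\xi\|_8^2$; see \cite{Rio}. Indeed, for
$\alpha\ne0$ the function $s\mapsto\|\alpha+s\xi\|_8^2$ has derivative zero at
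$0$, and H\"older's inequality bounds its second derivative by $14\|\xi\|_8^2$.
Write $g(X_v)=\alpha+\alpha'(X_v-q_v)$, take $\xi=\alpha'(w-q_v)$, and apply
\eqref{eq:posterior}.
\end{proof}

We must apply the next lemma to induced subforests with their original depths.
Call a rooted forest \emph{graded} if each vertex has a nonnegative integer
level, with every child one level after its parent. Roots may have any level.
Induced subforests of graded forests are graded. Let $V_k$ be level $k$, and let
$L_j$ be the union of the levels congruent to $j$ modulo $3$.

\begin{lemma}[Low-activity factorization]\label{lem:low}
Every graded forest at activity $\lambda\le1/32$ satisfies
$D\le8\sum_{j=0}^2D(I\mid L_j)$.
\end{lemma}
\begin{proof}
Fix $k$ and condition on the configuration on $V_{<k}$. What remains of $\mu$ is
a hard-core law on a graded forest whose levels are at least $k$. Denote the
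conditioned laws by $\mu'$ and $\nu'$. Let $U$ and $Z$ be the configurations on
$V_k$ and $V_{k+2}$.

Under $\mu'$ the components are independent, and each meets $V_k$ in at most its
root. Lemma~\ref{lem:hyper} applies to those that meet $V_k$. Operator bounds
from $L^2$ to $L^8$ multiply under tensor products, by Minkowski's integral
inequality \cite[Lemma~2]{Beckner}. Hence
$\|\E_{\mu'}[g(U)\mid Z]\|_8\le\|g(U)\|_2$ for every $g$.

Take $g=(d\nu'_U/d\mu'_U)^{1/2}$ and $\bar g=\E_{\mu'}[g\mid Z]$, so that
$\E_{\mu'}\bar g^{\,8}\le1$. Two applications of (E3) give
\[
 \E_{\nu'}\log g\le\E_{\nu'}\KL(\nu'_{U\mid Z}\|\mu'_{U\mid Z})
   +\E_{\nu'}\log\bar g,\qquad
 8\,\E_{\nu'}\log\bar g\le\KL(\nu'_Z\|\mu'_Z).
\]
Put $a_k=D(V_k\mid V_{<k})$ and $b_k=D(V_k,V_{k+1}\mid V_{<k},V_{k+2})$. Since
$\KL(\nu'_U\|\mu'_U)=2\E_{\nu'}\log g$, averaging over the conditioning yields
\[
 a_k\le2D(V_k\mid V_{<k},V_{k+2})+\tfrac14D(V_{k+2}\mid V_{<k})
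 \le2b_k+\tfrac14(a_k+a_{k+1}+a_{k+2}).
\]
The chain rule gives $\sum_ka_k=D$. Summing over $k$, we get $D\le8\sum_kb_k$.

If $k+2\equiv j\pmod3$, then the Markov property of $\mu$ and (E2) give
$b_k\le D(V_k,V_{k+1}\mid V_{<k},L_j)$. By the chain rule, the sum of these
terms over all such $k$ is at most $D(I\mid L_j)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:factor}]
Grade $F$ by depth, and take $s=\log512$. Then $\lambda e^{-s}\le1/32$. Apply
Lemma~\ref{lem:reveal}, then Lemma~\ref{lem:low} conditionally on $Y_s$, and
then (E1):
\[
 D\le512^KD(I\mid Y_s)\le8\cdot512^K\sum_jD(I\mid Y_s,L_j)
 \le8\cdot512^K\sum_jD(I\mid L_j).
\]
Thus $\Gamma=8\cdot512^K$ suffices.
\end{proof}

\subsection{Scope and numerical inputs}
The value $\lambda_*$ enters the upper bounds only through
Lemma~\ref{lem:weight}. The comparisons in that lemma use
\[
 \log\tfrac32=0.405465\ldots,\quad \log\tfrac43=0.287682\ldots,\quad
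 \log\tfrac{13}7=0.619039\ldots,\quad \log(1+r_*)=0.592783\ldots.
\]
The equalities $G(r_*)=G'(r_*)=0$ are exact and do not depend on these decimals.
The perturbation of the weight is necessary: for $h(t)=t$, the function
$t/q^2-y$ changes sign at $r_*$, because $\psi(r_*)\ne0$.

\section{Censoring and mixing consequences}\label{sec:mixing}
Resampling all leaves of a large star takes unbounded time. For a constant
entropy loss, it is enough to offer one update to the center and then one to
each leaf.

Put $\theta=1-1/e$. For $j$ modulo $3$, let $P_j$ be the following kernel. First
update each vertex of $L_{j+1}$ independently with probability $\theta$. Then do
the same on $L_{j+2}$. Each $L_i$ is an independent set, so the order within
either stage is irrelevant.

\begin{lemma}[Entropy loss in one round]\label{lem:round}
For $\lambda\le16$ and every $\nu$,
$\KL(\nu P_j\|\mu)\le D-\frac1{50}D(I\mid L_j)$.
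\end{lemma}
\begin{proof}
Say that a kernel $P$ preserving $\mu$ \emph{contracts by} $\eta$ if
$\KL(\nu P\|\mu)\le\eta\KL(\nu\|\mu)$ for every $\nu$. This property passes to
products. Indeed, let $\mu=\bigotimes_i\mu_i$, and let $W'_i$ be the output of
the $i$th kernel with input $W_i$. Given $W_{<i}$, the variable $W'_i$ is
independent of $W'_{<i}$. By the chain rule and convexity,
\[
 \KL(\nu P\|\mu)\le\sum_i\E\KL(\nu_{W'_i\mid W_{<i}}\|\mu_i)
 \le\eta\sum_i\E\KL(\nu_{W_i\mid W_{<i}}\|\mu_i)=\eta\KL(\nu\|\mu).
\]

Condition on $L_j$, and delete $L_j$ and the neighbors of its occupied vertices.
The remaining components are isolated vertices and stars with center in
$L_{j+1}$. Both $\mu$ and $P_j$ are products over these components. Since $P_j$
does not change $L_j$, it suffices to show that it contracts by $49/50$ on each
component. On an isolated vertex it contracts by $1-\theta$, by convexity.

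Now let $\mu$ be the hard-core law on a star, let $\nu$ be any law there, and
put $D=\KL(\nu\|\mu)$. Let $\nu'$ be the result of updating the center. Let
$D_0$ be the relative entropy of the center's state under $\nu'$ with respect to
$\mu$. From every input, the update leaves the center vacant with probability at
least $1/(1+\lambda)$. Convexity and data processing therefore give
$D_0\le\lambda D/(1+\lambda)$.

Let $Q$ update each leaf independently with probability $\theta$. If the center
is occupied, all leaves are vacant. If it is vacant, the leaves are independent
under $\mu$, and $Q$ contracts by $1-\theta$. Hence
\[
 \KL(\nu'Q\|\mu)\le D_0+(1-\theta)\bigl(\KL(\nu'\|\mu)-D_0\bigr)
 \le\left(1-\frac\theta{1+\lambda}\right)D.
\]
The output of the whole round is $(1-\theta)\nu Q+\theta\nu'Q$. The round thus
contracts by $1-\theta^2/(1+\lambda)$, and $\theta^2/17>1/50$.
\end{proof}

Fix a bipartition $A\sqcup B$ of $F$. Order the independent sets by declaring
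$I\preceq J$ when $I\cap A\subseteq J\cap A$ and $I\cap B\supseteq J\cap B$. The
top state is $A$ and the bottom state is $B$. Updates that use the same vertex
and the same coin preserve this order, so the system is monotone.

We use the censoring inequality of Peres and Winkler \cite[Theorem~1.1]{PW}. In
a monotone system, start from the top state and choose a sequence of update
sites and a subsequence, according to any prescribed distribution. Then the law
produced by the subsequence stochastically dominates the law produced by the
full sequence. Reversing the order gives the corresponding statement for the
bottom state.

\begin{proof}[Proof of Theorem~\ref{thm:fast}]
\emph{Upper bounds.} Run the dynamics in continuous time, with each vertex
updated at rate one. Divide time into rounds of length two, and censor as
follows. If the censored chain has law $\nu$ at the start of a round, choose $j$
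maximizing $D(I\mid L_j)$. This choice depends on the law and not on the sample
path, so it is fixed in advance. Keep only the updates in $L_{j+1}$ during the
first unit of time, and only those in $L_{j+2}$ during the second.

The round has kernel $P_j$. By Theorem~\ref{thm:factor} and
Lemma~\ref{lem:round}, it multiplies the relative entropy by at most $1-\gamma$,
where $\gamma=1/(150\Gamma)$. Every point mass has relative entropy at most
$\Lambda n$, where $\Lambda=\log((1+\lambda)/\min\{1,\lambda\})$. Let
$\nu_k^+$ and $\nu_k^-$ be the censored laws after $k$ rounds from the top and
bottom states. Pinsker's inequality gives
\[
 \|\nu_k^+-\nu_k^-\|_{\mathrm{TV}}\le\sqrt{2\Lambda n}\,e^{-\gamma k/2}.
\]

Couple the uncensored chains from all initial states with common vertices and
coins. The probability that the two extreme chains disagree at $v$ is the
absolute difference of their marginals at $v$. By censoring, both marginals at
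time $2k$ lie between those of $\nu_k^-$ and $\nu_k^+$. Hence all chains have
coalesced by time $2k$, except with probability
$\sqrt{2\Lambda}\,n^{3/2}e^{-\gamma k/2}$.

The number of updates by time $2k$ is independent of the discrete-time coupling.
It is at most $4kn$ with probability at least $1/2$. The worst-case distance
$d(s)$ from $\mu$ after $s$ discrete steps therefore satisfies
\[
 d(4kn)\le\sqrt{8\Lambda}\,n^{3/2}e^{-\gamma k/2}.
\]
This proves the upper bounds on $\tmix(\varepsilon)$. For a reversible chain,
$(1-1/\trel)^s\le2d(s)$ \cite[Section~12.2]{LP}. Letting $k\to\infty$ gives
$1-1/\trel\le e^{-\gamma/(8n)}$, so $\trel\le16n/\gamma$.

\emph{Lower bound.} Assume $|A|\ge n/2$, and start from the top state. Let $R$
be the set of vertices of $A$ not selected in the first $s$ steps, and put
$\mu_R=\mu(\,\cdot\mid R\subseteq I)$. Updates outside $R$ preserve $\mu_R$.
Given the selected vertices, the law at step $s$ therefore dominates $\mu_R$.
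Also $\mu_R$ dominates $\mu$. To see this, couple the chain that keeps $R$
occupied with the ordinary chain, and let time tend to infinity.

Let $f=|I\cap A|$, an increasing function. By \eqref{eq:basic},
$\E_{\mu_R}f\ge\E_\mu f+|R|/17$. One step changes $f$ by at most one. The
Poincar\'e inequality on $F$ and on $F-N[R]$ thus bounds its variance under both
laws by $8n/\gamma$.

Put $m=\E|R|\ge\frac n2(1-1/n)^s$. The events that different vertices are never
selected are negatively correlated, so $\Prob(|R|<m/2)\le4/m$. Apply Chebyshev's
inequality to the increasing event $\{f\ge\E_\mu f+m/68\}$. This gives
\[
 d(s)\ge1-\frac4m-\frac{16\cdot68^2\,n}{\gamma m^2}.
\]
For $0\le s\le\frac12n\log n-Cn$, we have
$m\ge\frac n2e^{-s/(n-1)}\ge\frac12e^{C-1}\sqrt n$. Hence $d(s)>1/4$ when $C$ is
large enough.
\end{proof}

\section{Slow trees at and above the threshold}\label{sec:slow}
We use the variance identity from \cite[Section~3]{Levit}. The variables
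$\zeta_v=X_v-q_v(1-X_{v^-})$ are martingale differences, and
$(\mathrm{Id}+\N)(X-\pi)=\zeta$. If $f=\sum_vf_vX_v$ and
$(\mathrm{Id}+\M)d=(f_v)_v$, then $f-\E f=\sum_vd_v\zeta_v$. Therefore
\begin{equation}\label{eq:variance}
 \Var f=\sum_v(1-\pi_{v^-})\,q_v(1-q_v)\,d_v^2.
\end{equation}
As in \cite{BKMP}, the test function will count the occupied vertices on one
deep level. The fixed point of the five-child recursion is unstable, so we hold
the odds near it by attaching stars.

A star with $\ell$ leaves has odds $\varepsilon=\lambda(1+\lambda)^{-\ell}$ at
its center, and $\varepsilon$ can be made arbitrarily small. Choose integers
$j_0,\ldots,j_k\ge0$. Let $T_0$ be a root joined to the centers of $j_0$ such
stars. For $i\ge1$, let $T_i$ be a root joined to the roots of five copies of
$T_{i-1}$ and to the centers of $j_i$ stars. The root odds are
\[
 R_0=\lambda(1+\varepsilon)^{-j_0},\qquad
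 R_i=\lambda(1+R_{i-1})^{-5}(1+\varepsilon)^{-j_i}.
\]
Put $Q_i=R_i/(1+R_i)$ for $i\le k$, and $Q_{k+1}=0$.

\begin{lemma}[Relaxation lower bound]\label{lem:lower}
If $T_k$ has $n$ vertices, then
\[
 \frac{\trel(T_k)}n\ge2\sum_{i=0}^k(1-Q_{i+1})\,Q_i(1-Q_i)
 \prod_{l<i}(5Q_l^2).
\]
\end{lemma}
\begin{proof}
Let $f$ count the occupied roots of the $5^k$ copies of $T_0$. The response $d$
vanishes on the stars. At each of the $5^{k-i}$ roots of copies of $T_i$, it
equals $(-5)^iQ_0\cdots Q_{i-1}$. Since $\pi_v\le q_v$, \eqref{eq:variance}
shows that $\Var f$ is at least $5^k$ times the displayed sum. One step changes
$f$ by at most one, and does so with probability at most $5^k/n$. Its Dirichlet
form is thus at most $5^k/(2n)$. The variational formula for the spectral gap
completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slow}]
Suppose $\lambda>\lambda_*$. By \eqref{eq:star}, we can choose $\hat r>r_*$ and
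then $\ell$ so that
\[
 \hat r\bigl(1+(1+\varepsilon)\hat r\bigr)^5\le\lambda.
\]
Successively take $j_i$ maximal subject to $R_i\ge\hat r$. By induction this is
possible, and $\hat r\le R_i<(1+\varepsilon)\hat r$. All $j_i$ are at most
$\log(\lambda/\hat r)/\log(1+\varepsilon)$. Hence the degrees are bounded and
$n=\Theta(5^k)$.

With $\hat q=\hat r/(1+\hat r)$, we have $5\hat q^2>1$. The term $i=k$ in
Lemma~\ref{lem:lower} gives $\trel/n=\Omega((5\hat q^2)^k)$. Since
$\tmix\ge(\trel-1)\log2$ \cite[Theorem~12.5]{LP}, any
$0<\beta<\log_5(5\hat q^2)$ works for all large $k$.

Suppose $\lambda=\lambda_*$, and fix $k$. Take $j_1=\cdots=j_k=0$. By choosing
$\ell$ and $j_0$, make $R_0$ arbitrarily close to $r_*$. Since $r_*$ is a fixed
point, $Q_0,\ldots,Q_k$ are then arbitrarily close to $q_*$. As
$q_*(1-q_*)^2>1/8$, Lemma~\ref{lem:lower} gives a tree $T$ with
$\trel(T)\ge(k+1)|T|/4$.

For the mixing time we use Wilson's bound \cite{Wilson},
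\cite[Theorem~13.28]{LP}. If $\Phi$ is an eigenfunction with eigenvalue
$1-g\in(1/2,1)$, and one step changes $\Phi$ by at most $2$, then
\[
 \tmix\ge\frac{\log(g\max\Phi^2/8)}{2\log(1/(1-g))}.
\]
Let $\phi$ be a second eigenfunction for $T$, scaled so that $\max|\phi|=1$. On
$m$ disjoint copies of $T$, let $\Phi$ be the sum of $\phi$ over the copies.
Then $g=1/(m\,\trel(T))$ and $\max\Phi^2=m^2$. With $n=m|T|$ and $m\to\infty$,
this gives
\[
 \tmix\ge\left(\frac{k+1}8-o(1)\right)n\log n.
\]
Since $k$ is arbitrary, the proof is complete.
\end{proof}

\section{Conclusion and open problems}
One constant governs both linear relaxation and optimal mixing of the hard-core
model over all forests. Below it, the response operator contracts, entropy
factorizes over stars, and censoring gives $O(n\log n)$ mixing. At and above it,
trees built on five-fold branching are obstructions. The arguments leave the
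following quantitative questions open.

\begin{problem}[The critical activity]
At $\lambda=\lambda_*$, find the largest possible orders of $\trel$ and $\tmix$
among trees with $n$ vertices.
\end{problem}
Theorem~\ref{thm:slow} excludes a linear relaxation time but gives no rate. Its
critical mixing example is disconnected.

\begin{problem}[Dependence on the activity]
Can the constant in Theorem~\ref{thm:fast} be taken polynomial in
$(\lambda_*-\lambda)^{-1}$ as $\lambda\uparrow\lambda_*$?
\end{problem}
The present constant is exponential in $K$, because Lemma~\ref{lem:reveal} uses
the same value of $K$ at every intermediate activity.

\begin{problem}[Cutoff]
For fixed $\lambda<\lambda_*$, does every sequence of forests with $n\to\infty$
exhibit cutoff?
\end{problem}
Theorem~\ref{thm:fast} establishes the necessary condition $\trel=o(\tmix)$.

\section*{Use of AI tools}
This paper, including its proofs, was produced by an AI model. The arguments
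have not been formally verified.

\end{document}
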